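# A short proof of the parallel Kustin–Miller unprojection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Neves–Papadakis theorem on parallel Kustin–Miller unprojection, using only textbook commutative algebra. The idea is that its hypotheses reproduce themselves. After one divisor is unprojected, the remaining divisors satisfy the same hypotheses, with the same fractions and the same constants. The Kustin–Miller theorem for one divisor is proved along the way. The argument works for every Gorenstein ring, and a grading is needed only for the assertion about dimension.

## 1. The theorem and what is new

Rings are commutative and Noetherian. A ring is Gorenstein if all its localizations at primes are. A *regular* element is a nonzerodivisor, $Q(R)$ is the total ring of fractions of $R$, and the unit ideal has height $\infty$.

Let $R$ be Gorenstein. A *Gorenstein divisor* is a proper ideal $I\subset R$ such that $R/I$ is Gorenstein and all minimal primes of $I$ have height one. If the inclusion and a map $\varphi$ generate $\operatorname{Hom}_R(I,R)$, the *Kustin–Miller unprojection* of $I$ is
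$$R[y]/(xy-\varphi(x): x\in I).$$
This is [PR, Definition 1.2]. There $\varphi$ is first made injective by adding a multiple of the inclusion, which only translates $y$.

A *parallel system* on $R$ consists of a finite set $L$, Gorenstein divisors $I_a$ and $R$-linear maps $\varphi_a\colon I_a\to R$ for $a\in L$, and elements $C_{ab}\in R$ for $a\ne b$, subject to three conditions.

- **(H1)** The inclusion and $\varphi_a$ generate $\operatorname{Hom}_R(I_a,R)$.
- **(H2)** $\operatorname{ht}(I_a+I_b)\ge2$ for $a\neq b$.
- **(H3)** $\varphi_{ab}(I_a)\subset I_b$ for $a\ne b$, where $\varphi_{ab}(x)=\varphi_a(x)+C_{ab}x$.

Neves and Papadakis [NP] treat the *graded case*. Here $R=\bigoplus_{n\ge0}R_n$ with $R_0$ a field, all the data are homogeneous, and $\deg C_{ab}=\deg\varphi_a>0$.

As we check in §2, there are unique elements $A_{ab}=A_{ba}\in R$ with
$$\varphi_{ba}(\varphi_{ab}(x))=A_{ab}\,x\qquad(x\in I_a).\tag{1}$$
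For variables $y_a$, put
$$y_{ab}=y_a+C_{ab},\qquad D_{ab}=A_{ab}-C_{ba}\,y_{ab}.$$
For $M\subset L$, let $R_M$ be the quotient of $R[y_u:u\in M]$ by the relations
$$x\,y_u=\varphi_u(x)\quad(u\in M,\ x\in I_u),\qquad y_{uv}\,y_{vu}=A_{uv}\quad(u\ne v\text{ in }M).$$
For $w\in L\setminus M$, let $J_{M,w}\subset R_M$ be the ideal generated by $I_w$ and the $y_{uw}$ with $u\in M$.

**Theorem.** *For every parallel system and every $M\subset L$, the following hold.*

1. *$R_M$ is Gorenstein and $R\to R_M$ is injective. In the graded case, $\dim R_M=\dim R$.*
2. *For $w\in L\setminus M$, the map $\varphi_w$ has a unique $R_M$-linear extension $\Phi_{M,w}\colon J_{M,w}\to R_M$ with $\Phi_{M,w}(y_{uw})=D_{uw}$ for all $u\in M$.*
3. *For $w\in L\setminus M$, the ideal $J_{M,w}$ is a Gorenstein divisor, and the natural map $R/I_w\to R_M/J_{M,w}$ is an isomorphism. The inclusion and $\Phi_{M,w}$ generate $\operatorname{Hom}_{R_M}(J_{M,w},R_M)$, and $R_{M\cup\{w\}}$ is the corresponding Kustin–Miller unprojection.*

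**Previous results.** The Gorenstein property for one divisor is due to Kustin and Miller [KM], and to Papadakis and Reid [PR, Theorem 1.5] for arbitrary Gorenstein local rings. The graded case of the Theorem is the main result of Neves and Papadakis [NP, Theorem 2.3]. To my knowledge theirs is the only proof in the literature; later work such as [Pe] quotes it. Their proof assumes the theorem of [PR] and constructs $\Phi_{M,w}$ by verifying identities among triples of divisors.

**What is new.** The main new statement is the Proposition in §4: unprojecting one member of a parallel system leaves a parallel system. Its proof does not have to construct new maps. Each remaining $\varphi_a$ is multiplication by a fraction whose denominator stays regular after unprojection, and the same fraction gives the extension. The identities among triples of divisors are then unnecessary, and they follow from the Theorem (§6).

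The proof assumes no result on unprojection. It also removes the grading and positivity hypotheses from every assertion except the equality of dimensions, which can fail without them. Ideas taken from earlier work are credited in §6.

## 2. Standard facts

We use prime avoidance, flat base change for Ext, the fact that a polynomial ring over a Gorenstein ring is Gorenstein, and the following three facts.

**(F1) Heights** [BH, §2.1]. Let $B$ be Cohen–Macaulay. Its associated primes are minimal, and grade equals height for its ideals. If all minimal primes of $\mathfrak a$ have height one, then $\operatorname{ht}(P/\mathfrak a)=\operatorname{ht}P-1$ for every prime $P\supset\mathfrak a$. If $B$ is positively graded over a field, then $\dim B/\mathfrak b=\dim B-\operatorname{ht}\mathfrak b$ for every proper homogeneous ideal $\mathfrak b$.

**(F2) Fractions.** Suppose an ideal $\mathfrak a$ of a ring $B$ contains a regular element $r$. Every $B$-linear map $\psi\colon\mathfrak a\to B$ is multiplication by $\psi(r)/r$, since $r\psi(x)=x\psi(r)$. Thus
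$$\operatorname{Hom}_B(\mathfrak a,B)=\mathfrak a^{-1}:=\{f\in Q(B):f\mathfrak a\subset B\},\qquad \mathfrak a^{-1}/B\cong\operatorname{Ext}^1_B(B/\mathfrak a,B).$$
In particular, $\mathfrak a^{-1}=B$ if $\mathfrak a$ has grade at least two.

**(F3) Duality** [BH, §3.3 and Corollary 3.5.11]. Let $B$ be Gorenstein, and let $\mathfrak a$ be a proper ideal containing a regular element. The following are equivalent:

- $B/\mathfrak a$ is Cohen–Macaulay and all minimal primes of $\mathfrak a$ have height one;
- $\operatorname{Ext}^i_B(\mathfrak a,B)=0$ for all $i\ge1$.

When they hold, $\mathfrak a^{-1}/B$ is a canonical module of $B/\mathfrak a$. If this module is also cyclic, then $\mathfrak a$ is a Gorenstein divisor.

In the graded case, [NP] asks only that $\operatorname{ht}I_a=1$ and that $R/I_a$ be Gorenstein. This agrees with our definition. A minimal prime $\mathfrak p$ of $I_a$ is homogeneous, so (F1), applied to $R/I_a$ and to $R$, gives $\dim R/\mathfrak p=\dim R/I_a=\dim R-1$ and $\operatorname{ht}\mathfrak p=1$.

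**The elements $A_{ab}$.** By (F1) and (F2), $\varphi_a$ is multiplication by a fraction $s_a\in Q(R)$. Put $s_{ab}=s_a+C_{ab}$ and
$$A_{ab}=s_{ab}\,s_{ba}.\tag{2}$$
By (H3), this fraction multiplies both $I_a$ and $I_b$ into $R$. Hence it lies in $(I_a+I_b)^{-1}$, which equals $R$ by (H2). It is symmetric in $a,b$ and satisfies (1). It is the only solution of (1), because $I_a$ contains a regular element.

In the graded case, (1) shows that the components of $A_{ab}$ of degree other than $\deg\varphi_a+\deg\varphi_b$ annihilate $I_a$, so they vanish. Thus $R_M$ is graded, with $\deg y_u=\deg\varphi_u$.

## 3. One divisor

**Lemma.** *Let $I$ be a Gorenstein divisor in a Gorenstein ring $R$, with $I^{-1}=R+Rs$. Put*
$$B=R[y],\qquad \mathfrak a=(xy-sx:x\in I),\qquad R'=B/\mathfrak a,$$
*and let $c\in R$.*

- **(a)** *$\mathfrak a$ is a Gorenstein divisor in $B$. In particular, $R'$ is Gorenstein.*
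- **(b)** *$R\to R'$ is injective. An element of $R$ that is regular on $R$ and on $R/I$ is regular on $R'$.*
- **(c)** *If $g\in R'$ and $(y+c)g\in R$, then $g\in R$.*
- **(d)** *If a prime $\mathfrak q\subset R'$ contains $y+c$, then $\operatorname{ht}\mathfrak q=\operatorname{ht}(\mathfrak q\cap R)$.*

*Proof.* The polynomial $z=y-s\in Q(R)[y]$ is monic, hence a unit of $Q(B)$, and
$$\mathfrak a=z\cdot I[y].$$
So $\mathfrak a$ contains a regular element, and every nonzero element of $\mathfrak a$ has positive degree in $y$ and leading coefficient in $I$. In particular, $\mathfrak a\neq B$.

(a) We have $\mathfrak a\cong I[y]=I\otimes_RB$. By (F3) for $I$ and flat base change, $\operatorname{Ext}_B^i(\mathfrak a,B)=0$ for $i\ge1$. Flat base change also gives $I[y]^{-1}=B+Bs=B+Bz$, so
$$\mathfrak a^{-1}=z^{-1}(B+Bz)=Bz^{-1}+B .$$
Thus $\mathfrak a^{-1}/B$ is cyclic, and (F3) applies.

(b) Call $p\in R[y]$ *reduced* if it is a nonzero constant or its leading coefficient lies outside $I$. No reduced polynomial lies in $\mathfrak a$, so $R\to R'$ is injective.

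Every nonzero element of $R'$ has a reduced representative, because a leading term $xy^n$ with $x\in I$ and $n\ge1$ can be replaced by $(sx)y^{n-1}$. If $r$ is regular on $R$ and on $R/I$, then $rp$ is reduced whenever $p$ is. Hence $r$ is regular on $R'$.

(c) If $g\notin R$, a reduced representative $p$ of $g$ has positive degree. For every $c'\in R$, the polynomial $(y+c)p-c'$ has the same leading coefficient as $p$, so it is reduced. Hence $(y+c)g\ne c'$.

(d) Let $P\subset B$ be the preimage of $\mathfrak q$. Its image in $B/(y+c)\cong R$ is $\mathfrak q\cap R$. Applying (F1) to $\mathfrak a$ and to $(y+c)$ shows that both heights equal $\operatorname{ht}P-1$. ∎

## 4. The hypotheses are inherited

Fix a parallel system and an index $v\in L$. Put
$$L'=L\setminus\{v\},\qquad R'=R_{\{v\}},\qquad I'_a=I_aR'+y_{va}R'\quad(a\in L').$$
The Lemma applies with $I=I_v$ and $s=s_v$, so $R'$ is a Gorenstein ring containing $R$.

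**Proposition.** *For $a\in L'$, the natural map $R/I_a\to R'/I'_a$ is an isomorphism, and $\varphi_a$ extends to an $R'$-linear map $\varphi'_a\colon I'_a\to R'$ with $\varphi'_a(y_{va})=D_{va}$. The data $(I'_a,\varphi'_a,C_{ab})$, indexed by $L'$, form a parallel system on $R'$ with the same elements $A_{ab}$.*

*Proof.* **Step 1: the divisors and (H2).** Eliminating $y_v$ by means of $y_{va}=0$ gives
$$R'/I'_a=R/\bigl(I_a+\varphi_{va}(I_v)\bigr)=R/I_a,$$
by (H3). So contraction identifies the primes containing $I_a'$ with the primes containing $I_a$, and it preserves their heights by Lemma (d). Therefore $I'_a$ is a Gorenstein divisor. A prime containing $I'_a+I'_b$ contracts to one containing $I_a+I_b$, so (H2) holds in $R'$.

**Step 2: the fractions survive.** For $a\in L'$, choose $r_a\in I_a$ that is regular on $R$ and on $R/I_b$ for every $b\in L\setminus\{a\}$. This is possible by prime avoidance. Indeed, the associated primes of $R$ have height zero, so none contains $I_a$. Those of $R/I_b$ have height one and contain $I_b$, so by (H2) none contains $I_a$.

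By Lemma (b), each $r_a$ is regular on $R'$. With $\rho=\prod_{a\in L'}r_a$, we get
$$s_a=\varphi_a(r_a)/r_a\in R[1/\rho]\subset R'[1/\rho]\subset Q(R')\qquad(a\in L').$$
For distinct $a,b\in L'$, identity (2) holds in $R[1/\rho]$, hence also in $Q(R')$.

**Step 3: the maps.** The element $r_as_{av}=\varphi_{av}(r_a)$ lies in $I_v$. The relations of $R'$ and (1) therefore give
$$r_as_{av}\,y_{va}=\varphi_{va}(\varphi_{av}(r_a))=r_aA_{va}.$$
Cancelling $r_a$ yields $s_{av}y_{va}=A_{va}$, that is, $s_ay_{va}=D_{va}$. Also $s_ax=\varphi_a(x)$ for $x\in I_a$. Hence $s_aI'_a\subset R'$, and we take $\varphi'_a$ to be multiplication by $s_a$.

**Step 4: (H1).** Let $f\in(I'_a)^{-1}$. We must show that $f\in R'+R's_a$. Since $R'=R+y_{va}R'$, we may subtract an element of $R'$ from $f$ and assume $fy_{va}\in R$.

For $x\in I_a$ we then have $fx\in R'$ and $y_{va}(fx)\in R$, so $fx\in R$ by Lemma (c). Thus multiplication by $f$ maps $I_a$ into $R$. By (H1) for $R$, there are $\alpha,\beta\in R$ with $fr_a=(\alpha+\beta s_a)r_a$. Cancelling $r_a$ gives $f=\alpha+\beta s_a$.

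**Step 5: (H3).** Let $a\ne b$ in $L'$ and $x\in I'_a$. Then $s_{ab}x\in R'$ by Step 3, and
$$r_a\,(s_{ab}x)=\varphi_{ab}(r_a)\,x\in I_bR'\subset I'_b .$$
Since $r_a$ is regular on $R'/I'_b=R/I_b$, it follows that $s_{ab}x\in I'_b$.

So the new data form a parallel system. Its fractions are the old $s_a$, so by (2) its elements $A_{ab}$ are the old ones. ∎

## 5. Proof of the Theorem

We leave the dimension statement to the end and prove everything else by induction on $|M|$, for all parallel systems at once. For $M=\emptyset$, the assertions are the hypotheses and the definition of $R_{\{w\}}$.

Otherwise, choose $v\in M$ and pass to the system on $R'$ given by the Proposition. Write $R'_N$ and $J'_{N,w}$ for its rings and ideals. We claim that, for all $N\subset L'$ and $w\in L'\setminus N$,
$$R'_N=R_{N\cup\{v\}},\qquad J'_{N,w}=J_{N\cup\{v\},w}.\tag{3}$$
For $u\in N$, it suffices to impose the relation $xy_u=\varphi'_u(x)$ on generators $x$ of $I'_u$. For $x\in I_u$, it is the original linear relation. For $x=y_{vu}$, it reads
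$$y_{vu}\,y_u=A_{vu}-C_{uv}\,y_{vu},$$
which is the original quadratic relation for the pair $u,v$. The linear relations for $v$ are those defining $R'$, and the quadratic relations within $N$ are unchanged. This proves the first equality in (3). The two ideals in (3) have the same generators.

Now apply the induction hypothesis to $R'$ and $N=M\setminus\{v\}$, and use (3).

- The ring $R_M$ is Gorenstein, and $R\subset R'\subset R_M$.
- The map $\varphi'_w$ extends to $J_{M,w}$, sending $y_{uw}$ to $D_{uw}$ for $u\in N$. By the Proposition, this extension restricts to $\varphi_w$ on $I_w$ and sends $y_{vw}$ to $D_{vw}$. It is unique because its values on generators are prescribed. This proves part 2.
- Part 3 for $(R',N)$ is part 3 for $(R,M)$, since $R'/I'_w=R/I_w$.

This completes the induction.

In the graded case, $R_M[y_w]$ is a Gorenstein ring, positively graded over $R_0$. By part 3 and Lemma (a), the kernel of the graded surjection $R_M[y_w]\to R_{M\cup\{w\}}$ has height one. By (F1), $\dim R_{M\cup\{w\}}=\dim R_M$. Hence all these dimensions equal $\dim R$. ∎

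## 6. Remarks and comparison

**The identities among triples are corollaries.** Let $a,b,c\in L$ be distinct and take $M=\{a,b\}$. Reading the relation $y_{ab}y_{ba}=A_{ab}$ in $R_M/J_{M,c}=R/I_c$ gives
$$(C_{ab}-C_{ac})(C_{ba}-C_{bc})-A_{ab}\in I_c .$$
Together with §2, this recovers all of [NP, Proposition 2.1]. Evaluating $\Phi_{M,c}(y_{ac}y_{bc})$ in two ways gives
$$y_{ac}D_{bc}=y_{bc}D_{ac},$$
which is the identity of [NP, Lemma 2.16]. In [NP], both are established by expansion and serve as inputs to the main proof.

**What has been removed.**

| Ingredient of the proof in [NP] | In this proof |
|---|---|
| The one-divisor theorem, quoted from [PR] | Proved from $\mathfrak a^{-1}=B+Bz^{-1}$ |
| Coefficient inductions (2.4 and 2.6–2.10) | One observation on leading coefficients |
| A regular sequence to construct $A_{ab}$ (2.13) | $A_{ab}\in(I_a+I_b)^{-1}=R$ |
| The congruence for triples and its use in 2.14 | Not needed |
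| The identity 2.16 and the new fraction of 2.17 | Not needed: the old fraction works |
| The vanishing lemma 2.18 | Cancellation of $r_a$ |

**Ideas taken from earlier work.** The calculation in Step 3 is that of [NP, Lemma 2.15]. The normalization $fy_{va}\in R$ in Step 4, combined with Lemma (c), also comes from [NP]. The regularity statement in Lemma (b) appears, for local rings, in [Pa, §5.1].

Lemma (a) adapts Steps 2 and 3 of the proof of [PR, Theorem 1.5], where $R/sI$ is shown to be Gorenstein. Applying that argument to $(y-s)I[y]\subset R[y]$ makes the other steps of their proof unnecessary. It is an algebraic form of the known description of unprojection as a biliaison from the cone over the divisor; see [K+] and compare [GN].

**Why the denominators must be chosen.** One cannot simply work inside $Q(R)$, even when $R$ is a graded domain. Take $R=k[t^2,t^3]$, $I=(t^2,t^3)$ and $s=t$, as in [Pa, §4.1]. Then $y^2-t^2$ is nonzero in $R'$ and is killed by $t^2$. For this reason Step 2 transports only the fractions $s_a$ with $a\ne v$, and $y_v$ is never identified with $s_v$. No normality or reducedness is used.

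**The dimension statement needs an extra hypothesis.** If $R$ is a discrete valuation ring, $I=(\pi)$ is its maximal ideal and $s=1/\pi$, then $R'=R[y]/(\pi y-1)$ is a field.
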